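# Anomalous Insulators with Infinite Lifetime under Random Driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomness in time is expected to destroy localization, and with it the anomalous topological phases of driven lattices. Random multipolar and Thue-Morse drives delay this loss by a time that is polynomial or quasi-polynomial in the driving rate. We prove that the loss can be avoided altogether. For the two-block drive of the anomalous random multipolar driven insulator, with a quasiperiodic on-site potential, we construct a random sequence of blocks under which all particles remain exponentially localized forever. The sequence is calibrated to the blocks, and its entropy approaches that of a fair coin as the perturbation becomes weak. The total pumped charge differs from the number of cycles by less than one particle at all times. For the original disordered model at strong disorder, we give a random drive that needs no calibration and preserves localization and pumping for longer than any quasi-polynomial in the driving rate.

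## I. Introduction

Periodic driving produces topological phases that have no static analogue [1]. The standard two-dimensional example is the anomalous Floquet-Anderson insulator. Its bulk is fully localized, yet it has a quantized magnetization and pumps one particle per cycle along the boundary of a filled region [2,3]. Temporal noise removes the localization. White noise leads to diffusion [4,5], and quasiperiodic timing noise was found to give subdiffusion [6].

Zhao, Rudner, Moessner and Knolle [7] showed that temporal correlations can delay this process. They switched between two evolution blocks of duration $T$ according to the $n$-random multipolar drive ($n$-RMD) of Ref. [8]. The resulting anomalous random multipolar driven insulator (ARMDI) has a numerically observed lifetime $T^{-(2n+1)}$. This rises to $e^{C\ln^2(1/T)}$ for the deterministic Thue-Morse sequence. Rigorous heating bounds for these drives are $T^{-n}$ and $e^{C\ln^2(1/T)}$ [9]. Smooth deterministic drives do better: they allow stretched-exponential heating times [10,11] and localized topological energy pumps [12]. Those drives carry no entropy.

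Ref. [7] left open whether an aperiodically driven topological phase can last indefinitely, and singled out the distinction between discrete and continuous drives. We consider the most demanding version of this question. Can localization and quantized pumping survive forever under a drive that is both discrete and random?

We show that they can, provided the drive is calibrated to the blocks. Theorem 1 gives an infinite lifetime for a quasiperiodic potential, with almost one random bit per block. Theorem 2 treats the disordered model of Ref. [7] without calibration, and gives the lifetime
$$\tau=\exp\Big[2^{(1-o(1))\sqrt{\log_2(1/T)}}\Big].\tag{1}$$
This exceeds $e^{\ln^p(1/T)}$ for every $p$. Theorem 3 establishes quantized pumping in both cases. All results concern noninteracting fermions on the infinite lattice, and the proofs are in the appendices.

Several ingredients come from earlier work. Selecting words hierarchically while retaining almost full entropy is a technique of symbolic dynamics; see Downarowicz and Serafin [13]. Cancelling errors by averaging over a finite group is the principle of dynamical decoupling [14]. Our periodic reference drive is diagonalized by a KAM iteration with a counterterm, as in Refs. [15]. The words in Theorem 2 adapt the construction of Dudík and Schulman [16] for words with equal subsequence counts.

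## II. The driving protocol

We label sites by $x\in\mathbb Z^2$ and use the maximum norm $|x|$. The operator $\Sigma_x=(-1)^{x_1+x_2}$ equals $+1$ on sublattice $A$. With $d_1=-d_3=(0,1)$ and $d_2=-d_4=(1,0)$, define
$$K_n=\sum_{x\in A}\big(|x+d_n\rangle\langle x|+\text{h.c.}\big).$$
Each block has five steps of duration $T/5$ and carries a sign $\pm$. Its single-particle Hamiltonian is
$$H^\pm(t)=\begin{cases}JK_n+X^\pm(t)&\text{in step }n=1,\dots,4,\\ V=\sum_xh_x|x\rangle\langle x|&\text{in step }5,\end{cases}\qquad JT/5=\pi/2 .\tag{2}$$

The perturbations $X^\pm$ are arbitrary deterministic Hermitian on-site and nearest-neighbor terms. They are piecewise continuous functions of $t/T$, and their matrix elements are bounded by $g_0$. We write $\varepsilon=g_0T$. The choice in Ref. [7] is $X^\pm=\delta J\,K_n\pm\delta h\,\Sigma$.

We consider two potentials.

* **Tilt.** Here $h_xT/5$ equals $\theta\cdot x+v\Sigma_x$, reduced modulo $2\pi$ to $[-\pi,\pi)$. This bounded quasiperiodic potential generates the same block evolution as a uniform force plus a sublattice offset $v$. In this case we assume that $X^\pm$ have the translation symmetry of the bipartite lattice.
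* **Disorder.** The $h_x$ are independent and uniform in $[-h_{\max},h_{\max}]$, as in Ref. [7]. We keep $h_{\max}$ and $g_0$ fixed as $T\to0$, and measure energies in a fixed unit.

A drive is a sequence of signs, and $U(t)$ is its propagator. A finite string of signs is called a *word*.

Following Refs. [7,17], we remove the ideal hopping by writing $U(t)=Q(t)\tilde U(t)$. Here $Q$ is the evolution generated by the terms $JK_n$ alone, and $Q(T)=1$. The rotating-frame Hamiltonian $\tilde H$ equals $\tilde X^\pm=Q^\dagger X^\pm Q$ in steps 1–4 and $V$ in step 5.

## III. Permanent and prethermal localization

Our main result concerns the tilted lattice.

**Theorem 1 (infinite lifetime).** *For almost every $\theta$ and every $\kappa>0$ there are $\varepsilon_0,C>0$ with the following property. Take any perturbations with $\varepsilon\le\varepsilon_0$. Then for all offsets $v\in[0,\pi]$ outside a set of measure at most $\kappa$, there is a stationary ergodic random sequence of signs with entropy per block at least*
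$$\ln2-C\varepsilon^{1/4},$$
*such that every realization satisfies*
$$|\langle y|U(t)|x\rangle|\le Ce^{-|x-y|}\qquad\text{for all }x,y\text{ and all }t\ge0 .\tag{3}$$

Independent fair signs have entropy $\ln 2$, so only a small fraction of the randomness is given up. The mechanism has two parts.

First, a word of length $L$ can be chosen in exponentially many ways. Translation symmetry and locality imply that the off-diagonal part of its propagator, its *error*, is described accurately by far fewer than $L$ bits. An enormous number of words therefore share almost the same error.

Second, we concatenate independently chosen words with the same error, separated by short runs of $+$ blocks. The runs rotate the errors so that they cancel. The choice of words remains random, so the cancellation costs little entropy. We repeat the procedure on all time scales, and both the residual errors and the entropy losses are summable (Appendix B).

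For the disordered lattice, define the averaged Hamiltonian
$$H_0=\frac V5+\frac1{2T}\int_0^{4T/5}(\tilde X^++\tilde X^-)\,dt .$$
It does not depend on $T$. For a square $\Lambda$, let $P_i$ be the eigenprojections of $H_0$ restricted to $\Lambda$, and put $\Gamma_\Lambda(x,y)=\sum_i|\langle x|P_i|y\rangle|$. We assume static localization in its usual form: for some $\mu\in(0,1]$ and all squares,
$$\mathbb E\,\Gamma_\Lambda(x,y)\le Ce^{-2\mu|x-y|}.\tag{4}$$
For any bounded finite-range hopping, Eq. (4) is a theorem once the disorder is sufficiently strong [18]. For the perturbation of Ref. [7], $\delta h$ cancels from $H_0$. Equation (4) then holds whenever $|\delta J|/h_{\max}$ is below an absolute constant, for any $\delta h$.

**Theorem 2 (uncalibrated drive).** *Assume Eq. (4). For all small $T$ there are two words $w^\pm$ of equal length $L=O(1/T)$, which differ in more than half of their positions, and a time $\tau$ of the form (1), such that for every $x$*
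$$\mathbb E\,\sup\ \sum_y|y-x|^2\,|\langle y|U(t)|x\rangle|^2\le C .\tag{5}$$
*The supremum runs over all $t\le\tau$ and all concatenations of $w^+$ and $w^-$. The constant is independent of $T$. The words depend only on $T$ and on an upper bound for the local energy scale.*

Choosing the words by fair coin tosses injects random bits at a rate $1/(LT)$, which stays bounded away from zero as $T\to0$.

Equation (5) also bounds the participation ratio used in Ref. [7]. At least half of the probability lies within distance $\sqrt{2\langle r^2\rangle}$ of the starting site. The Cauchy-Schwarz inequality then gives $\mathrm{PR}\le C(1+\langle r^2\rangle)$.

The gain over multipoles comes from the length of the words. Multipoles need length $2^{k-1}$ for their propagators to agree below order $T^k$. Our words need only length $e^{O(\ln^2k)}$ (Appendices C and D).

## IV. Quantized charge pumping

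Fill the half-plane $x_2\ge0$, whose projector we call $\chi$. Let $\mathcal Q_d(t)$ be the mean charge that has crossed, from left to right, the cut formed by the bonds
$$(-1,j)\text{–}(0,j),\qquad -d<j\le d .$$
The cut joins a plaquette in the filled region to a plaquette in the empty region. Thus $\mathcal Q_d(t)/t$ is the time-averaged orbital current through which Refs. [3,7] measure the bulk magnetization density.

**Theorem 3 (quantization).** *Let $t$ be a multiple of $T$.*

*(a) For every realization of the drive in Theorem 1, all $t\geq 0$ and all sufficiently large $d$,*
$$\big|\mathcal Q_d(t)-t/T\big|\le C\varepsilon^{1/2}+C\,(t/T)\,e^{-d/2}.\tag{6}$$

*(b) In the setting of Theorem 2 there is a cut with $d=O(\ln\tau)$ such that, with probability at least $1-T^{1/5}$ over the disorder,*
$$\big|\mathcal Q_d(t)-t/T\big|\le C\ln^2\tau\tag{7}$$
*for all $t\le\tau$ and all concatenations of $w^\pm$.*

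Letting $d\to\infty$ in Eq. (6) shows that the accumulated error in the pumped charge never exceeds $C\varepsilon^{1/2}$. The magnetization density is then exactly $1/T$ in the long-time limit. In Eq. (7) the error is $T^{-o(1)}$ particles, whereas $\tau/T$ particles are pumped by time $\tau$. The proof is in Appendix E.

## V. Discussion and Outlook

A finite lifetime is not a necessary consequence of random driving. Two noncommuting blocks, applied in an almost maximally random order, can sustain an anomalous insulator forever. With independent spatial disorder and no calibration, a random drive still outlasts the Thue-Morse scaling of Ref. [7] by more than any quasi-polynomial factor.

The results have limits. The random process in Theorem 1 depends on the exact blocks. An uncorrected error $\eta$ per block is controlled only for times small compared with $T/\eta$, and we do not claim that one process works on an open set of parameters. Both constructions use the pigeonhole principle. Their constants are far from optimal and are not claimed to cover the parameters simulated in Ref. [7].

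It remains open whether an infinite lifetime is possible with independent disorder, without calibration, or with interactions. An efficient method for sampling the sequences would be the first step towards an experiment.

## References

1. M. S. Rudner, N. H. Lindner, E. Berg, and M. Levin, Phys. Rev. X **3**, 031005 (2013).
2. P. Titum, E. Berg, M. S. Rudner, G. Refael, and N. H. Lindner, Phys. Rev. X **6**, 021013 (2016).
3. F. Nathan, M. S. Rudner, N. H. Lindner, E. Berg, and G. Refael, Phys. Rev. Lett. **119**, 186801 (2017).
4. M.-T. Rieder, L. M. Sieberer, M. H. Fischer, and I. C. Fulga, Phys. Rev. Lett. **120**, 216801 (2018).
5. C. I. Timms, L. M. Sieberer, and M. H. Kolodrubetz, arXiv:2006.10736.
6. P. P. Zheng, C. I. Timms, and M. H. Kolodrubetz, arXiv:2206.13926.
7. H. Zhao, M. S. Rudner, R. Moessner, and J. Knolle, arXiv:2201.05406.
8. H. Zhao, F. Mintert, R. Moessner, and J. Knolle, Phys. Rev. Lett. **126**, 040601 (2021).
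9. T. Mori, H. Zhao, F. Mintert, J. Knolle, and R. Moessner, Phys. Rev. Lett. **127**, 050602 (2021).
10. D. V. Else, W. W. Ho, and P. T. Dumitrescu, Phys. Rev. X **10**, 021032 (2020).
11. J. X. Sim, arXiv:2603.21540.
12. D. M. Long, P. J. D. Crowley, and A. Chandran, arXiv:2010.02228; F. Nathan, R. Ge, S. Gazit, M. S. Rudner, and M. Kolodrubetz, arXiv:2010.11485.
13. T. Downarowicz and J. Serafin, arXiv:1611.02084.
14. L. Viola, E. Knill, and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999).
15. W. Craig, Commun. Math. Phys. **88**, 113 (1983); J. Pöschel, Commun. Math. Phys. **88**, 447 (1983).
16. M. Dudík and L. J. Schulman, J. Combin. Theory A **103**, 337 (2003).
17. F. Nathan, D. Abanin, E. Berg, N. H. Lindner, and M. S. Rudner, Phys. Rev. B **99**, 195133 (2019).
18. M. Aizenman, Rev. Math. Phys. **6**, 1163 (1994); M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015), Chaps. 6, 7 and 10.
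19. P. Walters, *An Introduction to Ergodic Theory* (Springer, 1982), Chap. 8.
20. D. J. Kleitman, J. Combin. Theory **1**, 209 (1966).
21. N. Minami, Commun. Math. Phys. **177**, 709 (1996); G. M. Graf and A. Vaghi, Lett. Math. Phys. **79**, 17 (2007).
22. G. M. Graf and C. Tauber, Ann. Henri Poincaré **19**, 709 (2018).

## Appendix A: Rotating frame

Since $K_n^2=1$, ideal step $n$ applies $-iK_n$. The four steps carry each particle once counterclockwise around a plaquette, with total phase $(-i)^4=1$. Every plaquette is circled by exactly one particle.

It follows that $Q(t)$ has range one and that $\tilde H$ has finite range. Localization bounds for $\tilde U$ therefore transfer to $U$. We write $r_0$ for a sufficiently large absolute constant exceeding all such ranges.

We use the norm
$$\|M\|_\mu=\max\Big\{\sup_x\sum_y|M_{xy}|e^{\mu|x-y|},\ \sup_y\sum_x|M_{xy}|e^{\mu|x-y|}\Big\}.$$
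It is submultiplicative and dominates the operator norm $\|M\|$. It is unchanged by taking adjoints and by multiplication with diagonal unitaries.

The block propagators have the form
$$\tilde U^\pm=e^{-iTV/5}S^\pm,\qquad \|S^\pm-1\|_3\le C\varepsilon ,$$
where $S^\pm$ does not depend on $V$. At intermediate times within a block, the propagator is likewise a diagonal unitary times $1+O(\varepsilon)$.

## Appendix B: Infinite lifetime

Let $\mathcal A$ be the algebra of operators with the translation symmetry of the bipartite lattice. Let $\mathcal D$ be the group of diagonal unitaries $e^{-i(c+\vartheta\cdot x+\varrho\Sigma_x)}$. Conjugation by $\mathcal D$ preserves $\mathcal A$. The diagonal part of an element of $\mathcal A$ is a combination of $1$ and $\Sigma$.

Let $\mathcal R\subset[0,\pi]$ be the compact set of $\rho$ for which
$$\big|e^{i(m_1\theta_1+m_2\theta_2+m_3\rho)}-1\big|\ge\gamma|m|^{-4}\qquad\text{for all }m\in\mathbb Z^3\setminus\{0\}.\tag{B1}$$
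Almost every point of $\mathbb R^3$ satisfies this condition for some $\gamma>0$. For almost every $\theta$ we can therefore fix $\gamma$ so that $|\mathcal R|\ge\pi-\kappa/2$. Constants in this appendix may depend on $\gamma$.

### 1. A periodic reference drive

**Lemma B1.** *For small $\varepsilon$ and each $\rho\in\mathcal R$ there are an offset $v=\rho+O(\varepsilon)$, a real $c_0$ and a unitary $Y\in\mathcal A$ such that $\|Y-1\|_2\le C\varepsilon$ and*
$$Y^\dagger\tilde U^+Y=e^{-ic_0}D_\rho,\qquad D_\rho=e^{-i(\theta\cdot x+\rho\Sigma)} .$$
*These offsets cover $[0,\pi]$ up to a set of measure at most $\kappa$.*

*Proof.* Write $D=D_\rho$. We seek a real counterterm $\Phi=c_0+c_1\Sigma$ and a unitary $Y$ with $Y^\dagger e^{i\Phi}DS^+Y=D$. The offset is then $v=\rho-c_1$.

Suppose that
$$Y^\dagger e^{i\Phi}DS^+Y=De^{E},$$
with $E\in\mathcal A$ anti-Hermitian, $\|E\|_\mu=\delta$ and $\|Y-1\|_\mu\le1/10$. Initially $\Phi=0$, $Y=1$, $\mu=3$ and $\delta\le C\varepsilon$.

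On real combinations of $1$ and $\Sigma$, the map $\Phi'\mapsto\operatorname{diag}(Y^\dagger\Phi'Y)$ is within $1/2$ of the identity. Hence there is a $\Phi'$ of norm at most $2\delta$ for which
$$E'=E+iD^\dagger Y^\dagger\Phi'YD$$
has zero diagonal. Define the anti-Hermitian operator $\Xi\in\mathcal A$ with zero diagonal by
$$\Xi_{xy}=\frac{E'_{xy}}{\bar D_xD_y-1}\qquad(x\neq y).$$
Then $D^\dagger\Xi D-\Xi=E'$. By Eq. (B1), $\|\Xi\|_{\mu-s}\le Cs^{-4}\delta$.

Replace $\Phi$ by $\Phi+\Phi'$ and $Y$ by $Ye^\Xi$. The conjugated propagator becomes
$$D\,e^{-D^\dagger\Xi D}\,e^{iD^\dagger Y^\dagger\Phi'YD}\,e^{E}\,e^{\Xi}.$$
The first-order terms cancel, so the new error is at most $Cs^{-8}\delta^2$ in the norm $\|\cdot\|_{\mu-s}$.

Taking $s=2^{-i}$ at step $i\geq1$ gives $\delta_{i+1}\le C2^{8i}\delta_i^2$. For small $\varepsilon$ this converges, with $\sum_i2^{4i}\delta_i\le C\varepsilon$ and final weight $\mu=2$. The convergence is uniform in $\rho$, so $v(\rho)$ is continuous on $\mathcal R$.

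For the measure estimate, compare two solutions, one of them primed. Their blocks $\tilde U^+$ differ in norm by at most $|v-v'|$, so
$$\big\|e^{-ic_0}D_\rho Y^\dagger Y'-Y^\dagger Y'e^{-ic_0'}D_{\rho'}\big\|\le|v-v'| .$$
The diagonal entries of $Y^\dagger Y'$ have modulus at least $1-C\varepsilon$. Evaluating the inequality on one diagonal entry of each sublattice gives
$$|e^{2i\rho}-e^{2i\rho'}|\le2(1+C\varepsilon)|v-v'| .$$
A Lipschitz map increases length by at most its Lipschitz constant. The offsets therefore have measure at least $|\mathcal R|/(1+C\varepsilon)$, and they lie within $C\varepsilon$ of $[0,\pi]$. ∎

Fix one of these offsets, and absorb $e^{-ic_0}$ into $D\in\mathcal D$. For a word $w$, let $u(w)$ be its propagator conjugated by $Y$. Then
$$u(+)=D,\qquad u(-)=D(1+E),\qquad E\in\mathcal A,\quad\|E\|_2\le C\varepsilon .\tag{B2}$$

Runs of $+$ blocks are thus exactly diagonal, and they can produce any desired phases:

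**Lemma B2.** *Every point of the three-torus is within $\eta$ of $n(\theta,\rho)$ for some $0\le n\le C\eta^{-7}$.*

*Proof.* Take a smooth nonnegative bump $f$ of mean one, supported within $\eta$ of the point, with $|\hat f(m)|\le C(1+\eta|m|)^{-8}$. By Eq. (B1), the average of $f(n\theta,n\rho)$ over $0\le n<n_*$ differs from one by at most
$$\frac C{n_*}\sum_m|m|^4|\hat f(m)|\le\frac{C\eta^{-7}}{n_*}.$$
The average is positive once $n_*>C\eta^{-7}$. ∎

### 2. Cancelling errors while keeping entropy

Put $j_0=\lfloor\frac13\ln(1/\varepsilon)\rfloor$, which is large when $\varepsilon$ is small, and $\mu_j=1+1/j$. For each $j\ge j_0$ we construct a family $\mathcal W_j$ of words of a common length $L_j\ge e^j$, and an element $G_j\in\mathcal D$, such that
$$u(w)=G_j(1+E_w),\qquad E_w\in\mathcal A,\quad\|E_w\|_{\mu_j}\le e^{-j}\qquad(w\in\mathcal W_j).\tag{B3}$$

The first family consists of *all* words of length $L_{j_0}=\lceil e^{j_0}\rceil$. By Eq. (B2), it satisfies Eq. (B3), because $(1+C\varepsilon)^{L_{j_0}}-1\le e^{-j_0}$.

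Given level $j$, set
$$R=2j^3,\qquad N=(2R+1)^2,\qquad\eta=j^{-16}.$$

*Selection.* Truncate $E_w$ to $|x-y|\le R$. Since $(\mu_j-\mu_{j+1})R\ge j$, the discarded part has $\|\cdot\|_{\mu_{j+1}}\le e^{-2j}$.

By translation symmetry, the truncated operator is determined by $2N$ complex numbers $(E_w)_{xy}e^{\mu_j|x-y|}$, each of modulus at most $e^{-j}$. Sort the words according to the cells that these numbers occupy in a square grid of spacing $e^{-j}/(jN^2)$. There are at most $(3jN^2)^{4N}\le e^{j^7}$ classes.

Let $\mathcal W_j'$ be the largest class, and let $\bar E$ be the truncated error of one of its members. Then
$$|\mathcal W_j'|\ge e^{-j^7}|\mathcal W_j|,\qquad\|E_w-\bar E\|_{\mu_{j+1}}\le\frac{2e^{-j}}{jN}+e^{-2j}\quad(w\in\mathcal W_j').\tag{B4}$$

*Averaging.* Define $Z\in\mathcal D$ by
$$Z_x=\exp\big[-2\pi i\big(x_1+(2R+1)x_2\big)/N\big].$$
For $0<|x|\le R$, the integer $x_1+(2R+1)x_2$ is nonzero and smaller than $N$ in modulus. Consequently
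$$\sum_{i=0}^{N-1}Z^{-i}\bar EZ^{i}=N\operatorname{diag}\bar E .\tag{B5}$$

By Lemma B2, there is $n_j\le Cj^{112}$ such that the parameters $(\vartheta,\varrho)$ of $Z'=D^{n_j}G_j$ are within $\eta$ of those of $Z$. On matrix elements of range at most $R$, the phases produced by conjugation with $Z'$ and with $Z$ then differ by at most $4R\eta$.

Let $\mathcal W_{j+1}$ consist of all words
$$w_0\,(+)^{n_j}\,w_1\,(+)^{n_j}\cdots w_{N-1}\,(+)^{n_j},\qquad w_0,\dots,w_{N-1}\in\mathcal W_j' .$$
Their length is $L_{j+1}=N(L_j+n_j)\ge e^{j+1}$. Their propagators are
$$u=Z'^N\prod_{i=N-1}^{0}\big(1+Z'^{-i}E_{w_i}Z'^{i}\big).$$

We now estimate this product in $\|\cdot\|_{\mu_{j+1}}$.

1. Expanding it to first order leaves an error $O(N^2e^{-2j})$.
2. Replacing each $E_{w_i}$ by $\bar E$ costs $O(e^{-j}/j+Ne^{-2j})$, by Eq. (B4).
3. Replacing $Z'$ by $Z$ in the conjugations costs at most $4N^2R\eta\,e^{-j}=O(e^{-j}/j)$.

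Equation (B5) therefore gives
$$Z'^{-N}u=1+N\operatorname{diag}\bar E+O\big(e^{-j}/j+j^{12}e^{-2j}\big).$$
Unitarity implies $E_w+E_w^\dagger=-E_w^\dagger E_w$, so the Hermitian part of $\operatorname{diag}\bar E$ is $O(e^{-2j})$. Set
$$G_{j+1}=Z'^N\exp\Big[\tfrac N2\operatorname{diag}(\bar E-\bar E^\dagger)\Big]\in\mathcal D .$$
Then $G_{j+1}^\dagger u\in\mathcal A$, and
$$\|G_{j+1}^\dagger u-1\|_{\mu_{j+1}}\le C\big(e^{-j}/j+j^{12}e^{-2j}\big)\le e^{-j-1}$$
for all $j\ge j_0$, provided $j_0$ is large. This proves Eq. (B3) at level $j+1$.

### 3. Proof of Theorem 1

*Localization.* Define $\operatorname{dist}(u)=\inf_{G\in\mathcal D}\|G^\dagger u-1\|_1$. It satisfies
$$1+\operatorname{dist}(uu')\le(1+\operatorname{dist}u)(1+\operatorname{dist}u'),\qquad\operatorname{dist}(u^\dagger)=\operatorname{dist}u .$$

A prefix of a level-$(j+1)$ word consists of at most $N\le25j^6$ level-$j$ words, some runs of $+$ blocks, and one prefix of a level-$j$ word. The runs have distance zero. Prefixes at level $j_0$ have distance at most $e^{-j_0}$. By induction, every prefix at every level has distance at most
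$$\exp\Big(e^{-j_0}+\sum_{j\ge j_0}25j^6e^{-j}\Big)-1\le C\varepsilon^{1/4}.$$

The propagator of a contiguous subword is a quotient of two prefix propagators. It obeys the same bound with a larger $C$.

Let $\mathcal S$ be the set of two-sided sequences all of whose finite contiguous subwords occur inside words of $\bigcup_j\mathcal W_j$. It is closed and shift invariant. Undo the conjugation by $Y$ and include the last incomplete block. For every sequence in $\mathcal S$ and every $t$, there is then a diagonal unitary $G(t)$ with
$$\|\tilde U(t)-G(t)\|_1\le C\varepsilon^{1/4}.\tag{B6}$$
This implies Eq. (3).

*Entropy.* Put $s_j=L_j^{-1}\ln|\mathcal W_j|$, so that $s_{j_0}=\ln2$. Equation (B4) gives
$$s_{j+1}\ge\frac{s_jL_j-j^7}{L_j+n_j}\ge s_j-\frac{j^7+n_j}{L_j}\ge s_j-Cj^{112}e^{-j}.$$
Summing over $j$ shows that $s_j\ge\ln2-C\varepsilon^{1/4}$ at every level.

Concatenate independent uniform words from $\mathcal W_j$, and shift the origin uniformly. The result is a stationary process with entropy rate at least $s_j$. Take a weak limit of these processes along a subsequence $j\to\infty$.

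A window of fixed length straddles two words with probability tending to zero, so the limit is supported on $\mathcal S$. On a finite alphabet the entropy rate is upper semicontinuous, and it equals the average of the entropy rates of the ergodic components [19]. Some ergodic component supported on $\mathcal S$ therefore has entropy rate at least $\ln2-C\varepsilon^{1/4}$. ∎

## Appendix C: Words for the uncalibrated drive

For a word $w=w_1\cdots w_L$, define the polynomial
$$F(w)=(1+z_{w_L})\cdots(1+z_{w_1})$$
in noncommuting variables $z_\pm$. Two words *agree to order $k$* if their polynomials have the same terms of degree below $k$.

The following lemma uses the template recursion of Ref. [16]. We add the requirement that the words be far apart, so that switching between them is a strong modulation.

**Lemma C1.** *For each $m\ge1$ there are two words, both concatenations of the dipoles $+-$ and $-+$, which agree to order $2^m$ and differ in more than half of their positions. Their common length $L^{(m)}$ satisfies $\log_2L^{(m)}=m^2+O(m\log m)$.*

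*Proof.* The dipoles agree to order 2 and differ everywhere. Suppose that $w^\pm$ agree to order $k=2^j$. Write
$$F(w^+)=1+\alpha,\qquad F(w^-)=1+\alpha+\beta ,$$
where $\alpha$ has no constant term and $\beta$ has no term of degree below $k$.

For $S\subset\{0,\dots,M-1\}$, form a product of $M$ words, using $w^-$ at the positions in $S$ and $w^+$ elsewhere. Up to terms of degree at least $2k$, its polynomial is
$$(1+\alpha)^M+\sum_{p+q<k}\ \sum_{s\in S}\binom sp\binom{M-1-s}q\,\alpha^p\beta\alpha^q .$$
This depends on $S$ only through the sums $\sum_{s\in S}s^i$ with $0\le i<k$. Those sums divide the subsets into at most $(M+1)^{k^2}$ classes.

Choose $M=16(j+1)^54^j$ and $\zeta=(j+1)^{-2}$. Since $\ln(M+1)<8(j+1)$, some class has more than $2^Me^{-\zeta^2M/2}$ members.

Kleitman's theorem [20] states that a subset of $\{0,1\}^M$ of Hamming diameter at most $2r<M$ has at most $\sum_{i\le r}\binom Mi$ members. For the even integer $2r=(1-\zeta)M$, Hoeffding's inequality bounds this sum by $2^Me^{-\zeta^2M/2}$. Our class therefore contains two subsets that differ in more than $(1-\zeta)M$ positions. They define the next pair of words, which agree to order $2k$.

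The final fraction of differing positions exceeds $\prod_{j\ge1}[1-(j+1)^{-2}]=1/2$. Multiplying the factors $M$ gives the stated length. ∎

## Appendix D: Prethermal localization with disorder

Fix $g$, independent of $T$, with $\|\tilde H(t)\|_\mu\le g$. Let $m$ be the largest integer with $gL^{(m)}T\le1/3$, and take the corresponding words $w^\pm$ of length $L$. Define
$$\ell=2^m,\qquad\tau=e^{\mu\ell/30}.$$
Lemma C1 gives $m=(1-o(1))\sqrt{\log_2(1/T)}$, which is Eq. (1). In particular, $\ell=T^{-o(1)}$ and $1/T=\tau^{o(1)}$.

### 1. Dynamics in a square

Restrict $\tilde H$ to the square $\Lambda=z+[-3\ell,3\ell]^2$. Let $U_\Lambda(t,s)$ be its propagator, and let $W^\pm$ be the propagators of the two words.

Each block differs from the identity by at most $gT$. Substituting these differences for $z_\pm$ in $F(w^\pm)$ gives
$$\|W^+-W^-\|\le2\sum_{i\ge\ell}\frac{(gLT)^i}{i!}\le e^{-\ell}.\tag{D1}$$

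Each dipole equals $e^{-2iTH_0}+O(T^2)$ in $\|\cdot\|_\mu$. Hence $W^+=e^{-iLTH_0}+O(LT^2)$. Both operators lie within $1/2$ of the identity, where the logarithm is Lipschitz. Therefore
$$W^+=e^{-iLT(H_0+\Delta)},\qquad\Delta=\Delta^\dagger,\quad\|\Delta\|_\mu\le CT .\tag{D2}$$

Define
$$a_x=\sum_y\Gamma_\Lambda(x,y)e^{\mu|x-y|},\qquad a=\sum_xa_x .$$
By Eq. (4), $\mathbb Ea_x\le C$. Call $z$ *good* if $a\le T^{-1/4}$ and the eigenvalues of $H_0$ in $\Lambda$ are simple, with spacing at least $\omega=T^{1/4}$.

Minami's estimate [21] applies to a fixed Hermitian matrix plus an independent, identically distributed potential of bounded density. It bounds the probability of at least two eigenvalues in an interval $I$ by $C|\Lambda|^2|I|^2$. Cover $[-g,g]$ with overlapping intervals of length $2\omega$, and apply Markov's inequality to $a$. This gives
$$\mathbb P(z\text{ is not good})\le C|\Lambda|^2T^{1/4}\le T^{1/5}.\tag{D3}$$

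Suppose that $z$ is good. On a circle of radius $\omega/2$ around an eigenvalue, the resolvent of $H_0$ has $\|\cdot\|_\mu\le2a/\omega$. Since $a\|\Delta\|_\mu/\omega=O(T^{1/2})$, the resolvent of $H_0+\Delta$ is given by a convergent Neumann series in this norm.

Integrating around the circles shows that the eigenprojections $P_i'$ of $H_0+\Delta$ have rank one and satisfy
$$\sum_i\|P_i'-P_i\|_\mu\le4|\Lambda|\,a^2\|\Delta\|_\mu/\omega\le C|\Lambda|T^{1/4}\le1 .$$
Consequently $\|(W^+)^q\|_\mu\le a+1$ for every integer $q$. The weighted sum of column $x$ of $(W^+)^q$ is at most $a_x+1$.

Now take any concatenation of $w^\pm$ and any $s,t\in[0,\tau]$. In $U_\Lambda(t,s)$, replace every complete word by $W^+$, and call the resulting unitary $\hat U(t,s)$. Each incomplete word at either end has $\|\cdot\|_\mu\le e^{1/3}$. With Eq. (D1), we obtain
$$\|\hat U\|_\mu\le2(a+1),\qquad\|U_\Lambda-\hat U\|\le(\tau/T)e^{-\ell}.$$
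It follows that
$$|\langle y|U_\Lambda(t,s)|x\rangle|\le\tau^{-10}\qquad\text{for }|x-y|\ge\ell/2 .\tag{D4}$$

The full Hamiltonian couples $\Lambda$ to its complement only near the boundary. For $x$ at distance at least $2\ell/3$ from the complement, Duhamel's formula and Eq. (D4) give
$$\big\|[\tilde U(t,s)-U_\Lambda(t,s)]|x\rangle\big\|\le g\tau|\Lambda|^{1/2}\tau^{-10}\le\tau^{-8}.\tag{D5}$$

### 2. Proof of Theorem 2

Start the particle at the origin, and write $\psi(t)=\tilde U(t)|0\rangle$. The single and double commutators of $\tilde H$ with the coordinates are bounded, so
$$\big\||x|^2\psi(t)\big\|\le C(1+t)^2 .$$
A region carrying probability $p$ thus contributes at most $C\sqrt p\,\tau^2$ to the second moment. We distinguish three cases.

*The origin is good.* Then $\psi(t)=\hat U(t,0)|0\rangle+O(\tau^{-8})$. The second moment is at most $C(a_0+1)$, whose expectation is bounded.

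*The origin is not good, but a good ring surrounds it.* For $1\le j\le\ell$, let ring $j$ consist of the sites $z$ with $\big||z|-10j\ell\big|\le r_0$. Call a ring good if all its sites are good.

For a site $z$ in a good ring, the origin lies outside the square centered at $z$. Equation (D5), applied backwards in time, gives $|\langle z|\psi(t)\rangle|\le\tau^{-8}$. The probability current through the ring is therefore at most $C\ell^2\tau^{-16}$. The total escaped probability is at most $\tau^{-14}$, and the second moment is at most $C\ell^4$. By Eq. (D3), this case contributes at most $C\ell^4T^{1/5}=o(1)$ to the expectation.

*No ring is good.* Each ring fails with probability at most $C\ell^2T^{1/5}\le T^{1/6}$. Different rings depend on disjoint sets of potentials, so they are independent. This case contributes at most $C\tau^2T^{\ell/6}=o(1)$.

Goodness depends only on $H_0$. The bounds therefore hold simultaneously for all concatenations and all $t\le\tau$, which proves Eq. (5). ∎

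## Appendix E: Pumped charge

### 1. Separating the quantized term

We use flux insertion, as in Ref. [3]. Multiply rightward hopping across the cut by $e^{-i\phi}$. The current is then $\partial_\phi H$, and the charge operator for one block is $iU^\dagger\partial_\phi U$, both evaluated at $\phi=0$.

Let $p$ and $p'$ be the sites whose ideal orbits circle the upper and lower end plaquettes of the cut. Only these two orbits acquire a net phase, so
$$Q_\phi(T)=\exp\big[-i\phi\big(|p\rangle\langle p|-|p'\rangle\langle p'|\big)\big].$$
Write $\Pi(t)=\tilde U(t)\chi\tilde U(t)^\dagger$. Differentiating $U_\phi=Q_\phi\tilde U_\phi$ in each block gives the exact identity
$$\mathcal Q_d(qT)=\sum_{i=1}^q\big[\Pi_{pp}(iT)-\Pi_{p'p'}(iT)\big]+\int_0^{qT}\operatorname{Tr}(\Pi\tilde I)\,dt .\tag{E1}$$
Here $\tilde I=\partial_\phi(Q_\phi^\dagger X_\phi Q_\phi)$. The potential does not contribute, because $Q_\phi$ is diagonal in step 5.

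Split $X=\sum_eX_e$ into site and bond terms, and split $\tilde I=\sum_e\tilde I_e$ accordingly. Let $\Theta$ project onto $x_1\ge0$. The terms have three properties.

1. Each $\tilde I_e$ is $O(g_0)$ and is supported within $r_0$ of $e$. It vanishes unless $e$ is within $r_0$ of the cut.
2. Each $\tilde I_e$ is traceless, because $\operatorname{Tr}(Q_\phi^\dagger X_{e,\phi}Q_\phi)$ does not depend on $\phi$.
3. If the height of $e$ is at most $d-r_0$ in modulus, then $\tilde I_e=i[\tilde X_e,\Theta]$. Near such a term, the flux is the gauge transformation $e^{-i\phi\Theta}$.

### 2. Proof of Theorem 3(a)

Equation (B6) gives $|(\Pi-\chi)_{xy}|\le Ce^{-(|x-y|+|x_2|)/2}$. Each term of the sum in Eq. (E1) is therefore $1+O(e^{-d/2})$.

Moreover, $\operatorname{Tr}(\chi\tilde I_e)=0$ for every $e$. The terms covered by property 3 have zero diagonal. The others are traceless and lie entirely on one side of the interface. It follows that
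$$\operatorname{Tr}(\Pi\tilde I)=\operatorname{Tr}\big((\Pi-\chi)\,i[\tilde H,\Theta]\big)+O(g_0e^{-d/2}).\tag{E2}$$

We show that the main term has a bounded time integral. It is of the type that appears in the Floquet edge index [22], but the argument below does not use periodicity.

Take $G(t)$ to be the diagonal unitary formed from the phases of the diagonal entries of $\tilde U(t)$. By Eq. (B6),
$$\Omega(t)=\log\big[\tilde U(t)G(t)^\dagger\big]$$
is well defined and satisfies $\|\Omega\|_1\le C\varepsilon^{1/4}$. It is continuous and piecewise differentiable, with $\Omega(0)=0$.

For $0\le s\le1$, define
$$\mathcal U=e^{s\Omega(t)}G(t),\qquad\sigma=\mathcal U\chi\,\mathcal U^\dagger-\chi,\qquad b=(\partial_t\mathcal U)\,\mathcal U^\dagger ,$$
and
$$f_1=\operatorname{Tr}(\sigma[\Theta,b]),\qquad f_2=\operatorname{Tr}(\sigma[\Theta,\Omega]).$$
The kernel of $\sigma$ decays exponentially away from the horizontal axis. The kernels of the commutators decay exponentially away from the vertical axis. All of them also decay in $|x-y|$. Hence the traces converge absolutely and are cyclic.

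We have
$$\partial_s\sigma=[\Omega,\sigma+\chi],\qquad\partial_t\sigma=[b,\sigma+\chi],\qquad\partial_sb-\partial_t\Omega=[\Omega,b].$$
In $\partial_sf_1-\partial_tf_2$, the terms containing $\sigma$ cancel by the Jacobi identity. What remains is
$$\partial_sf_1-\partial_tf_2=\operatorname{Tr}\big([\Omega,\chi][\Theta,b]\big)-\operatorname{Tr}\big([b,\chi][\Theta,\Omega]\big)=0 ,$$
because both traces equal $\sum_{x,y}\Omega_{xy}b_{yx}(\chi_y-\chi_x)(\Theta_y-\Theta_x)$.

Now $f_1=0$ at $s=0$, and $f_2=0$ at $t=0$. At $s=1$ we have $b=-i\tilde H$, so $f_1$ is the main term of Eq. (E2). Integrating over the rectangle $[0,1]\times[0,t]$ gives
$$\Big|\int_0^tf_1(1,t')\,dt'\Big|=\Big|\int_0^1f_2(s,t)\,ds\Big|\le C\|\Omega(t)\|_1^2\le C\varepsilon^{1/2}.$$
Together with Eqs. (E1) and (E2), this proves Eq. (6). ∎

### 3. Proof of Theorem 3(b)

Take $d=2\ell$ and suppose that the origin is good. By Eq. (D3), this has probability at least $1-T^{1/5}$. Let $\Lambda$ be the square centered at the origin, and put $\Pi^\Lambda=U_\Lambda\chi U_\Lambda^\dagger$.

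By Eq. (D5), the matrix elements of $\Pi$ and $\Pi^\Lambda$ near the cut agree up to $2\tau^{-8}$. By Eq. (D4), for $x\in\Lambda$,
$$\|(1-\Pi^\Lambda)|x\rangle\|\le\tau^{-8}\ \ \text{if }x_2\ge\ell,\qquad\|\Pi^\Lambda|x\rangle\|\le\tau^{-8}\ \ \text{if }x_2\le-\ell .\tag{E3}$$
Each term of the sum in Eq. (E1) is thus $1+O(\tau^{-8})$.

Let $\tilde H_\Lambda$ be the restriction of $\tilde H$ to $\Lambda$. By properties 1–3, the difference $\tilde I-i[\tilde H_\Lambda,\Theta]$ is a sum of $O(\ell)$ bounded, traceless, local terms. Each is supported either in $x_2\ge\ell$ or in $x_2\le-\ell$. By Eq. (E3), each has expectation $O(\tau^{-8})$ in $\Pi^\Lambda$. Therefore
$$\operatorname{Tr}(\Pi\tilde I)=\frac d{dt}\operatorname{Tr}(\Pi^\Lambda\Theta)+O(\ell\tau^{-8}).$$

The trace on the right lies between $0$ and $|\Lambda|$. Substituting into Eq. (E1) yields, for $t\le\tau$,
$$|\mathcal Q_d(t)-t/T|\le|\Lambda|+1\le C\ln^2\tau .$$
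This proves Eq. (7). ∎
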